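\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\En}{\widehat{E(n)}}
\newcommand{\BPn}{BP\langle n\rangle}
\newcommand{\an}{\alpha\langle n\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\rank}{\operatorname{rank}}

\title{Chromatic subrings for spaces with Noetherian cohomology}
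\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell gave an algebraic model for the subring of mod $p$ cohomology associated to the completed Johnson--Wilson spectrum, and proved it correct up to $F$--isomorphism for Borel constructions of finite groups. We show that, for a space with Noetherian mod $p$ cohomology, the model is correct if and only if the cohomology with $p$--adic integer coefficients is Noetherian. The proof replaces character theory by a study of centralizers in $p$--profinite spaces.
\end{abstract}

\maketitle

\section{Introduction}

A spectrum $E$ singles out a subring $H^*_E(X)$ of the mod $p$ cohomology of a space $X$, generated by the classes pulled back from the spaces $\mathbf{E}_s$ of its $\Omega$--spectrum. Using only even $s$ gives the Chern subring $\Ch^*_E(X)$. Let $E=\En$ be the $I_n$--complete Johnson--Wilson spectrum, with $n\geq 1$. Green, Hunton and Schuster \cite{ghs} determined the variety of $\Ch^*_E(BG)$ for a finite group $G$, following the work of Green and Leary \cite{gl} on the classical Chern subring.

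Powell \cite{p} expressed their answer through a functor $\an$ on unstable algebras. The variety of $\an H^*(X)$ is obtained by identifying two morphisms $H^*(X)\to H^*(BV)$, for $V$ elementary abelian, when they agree on every subgroup of rank at most $n$. His Theorem A compares $H^*_E(X)$ with this model when such morphisms are realized by maps $BV\to X$. That hypothesis is unnecessary for spaces of finite type.

\begin{THMA}
For $n\geq 1$ and $X$ a connected space with $H^*(X)$ of finite type, there is a natural $F$--monomorphism
\[ H^*_{\En}(X)\to \an H^*(X). \]
\end{THMA}

Powell's Theorem B states that this morphism is an $F$--isomorphism for $EG\times_GM$, where $G$ is a finite group and $M$ a finite $G$--CW--complex. Our main result determines all the spaces with Noetherian cohomology for which the same conclusion holds.

\begin{THMB}
For $X$ a connected space with $H^*(X)$ Noetherian, the following conditions are equivalent.
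\begin{enumerate}
\item The ring $H^*(X;\Z_p)$ is Noetherian.
\item The morphism $H^*_{\En}(X)\to\an H^*(X)$ is an $F$--isomorphism for every $n\geq1$.
\item It is an $F$--isomorphism for some $n\geq 1$.
\item Every essential map $B\Z/p\to X^\wedge_p$ is nonzero on $\widetilde K^0(X;\Z_p)$.
\item For every torus $T$ and map $BT\to X^\wedge_p$ making $H^*(BT)$ finite over $H^*(X)$, the ring $H^*(BT;\Q_p)$ is finite over $H^*(X;\Z_p)\otimes\Q$.
\end{enumerate}
When they hold, $\Ch^*_{\En}(X)$ is also $F$--isomorphic to $\an H^*(X)$.
\end{THMB}

Condition (1) alone implies that $H^*(X)$ is Noetherian. It was studied by Andersen, Castellana, Franjou, Jeanneret and Scherer \cite{acfjs}, who related it to boundedness of torsion. The theorem applies at every height to Borel constructions of compact Lie groups, to $p$--compact and $p$--local compact groups, and to arithmetic groups. It also shows that Powell's conclusion fails at every height for $S^3\langle3\rangle$ and for Kac--Moody groups with infinite Weyl group. We do not compute $H^*_E(X)$ in the cases of failure.

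The arguments of \cite{ghs,p} rest on the character theory of Hopkins, Kuhn and Ravenel \cite{hkr}. That theory has been extended to certain infinite discrete groups \cite{lps}, and Chern subrings of fusion systems are treated in \cite{ls}. Here no group, unitary embedding or transfer is given, so the required classes have to be constructed from the cohomological hypothesis.

The main step is the implication (5)$\Rightarrow$(4). If $K$--theory misses an essential map, then it does so in the quotient of some centralizer by a central subgroup. Iteration produces an infinite abelian subgroup of $X$. We show that the centralizer of such a subgroup is already the centralizer of a finite one, and this yields line bundles which stop the iteration. The model for this approximation theorem is the corresponding result of Dwyer and Wilkerson for $p$--compact groups \cite{dw4}. Its proof uses centralizer decompositions \cite{jm,dw3,henn,ol}, a comodule argument in the manner of Broto and Henn \cite{bh}, and Smith theory. The passage from height one to height $n$ uses level structures, as in Strickland's work \cite{st}.

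\section{Unstable algebras and profinite spaces}

This section fixes notation and collects the basic properties of centralizers. Cohomology has coefficients in $\F=\F_p$ unless otherwise indicated, and $\K$ is the category of unstable algebras. The letters $U,V,W$ denote elementary abelian $p$--groups, and $H^*V=H^*(BV)$. A module is \emph{finite over} a ring if it is finitely generated.

\subsection{Noetherian unstable algebras}

For $v\colon K\to H^*V$ in $\K$ and an unstable $K$--module $M$, let $T^vM$ be the component of Lannes' $T_VM$ at $v$. Let $\mathfrak p_v\subset K$ be the preimage of the nilradical. Call $v$ \emph{finite} if $H^*V$ is finite over $K$. Call a prime of $H^*V$ \emph{generic} if it lies on no proper $\F$--rational subspace of $\Spec H^*V$.

\begin{thm}\label{facts}
Let $K$ be a connected Noetherian unstable algebra and $M$ an unstable $K$--module, finite over $K$.
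\begin{enumerate}
\item {\rm\cite{l}} The functor $T_V$ is exact, commutes with tensor products and colimits, and is the identity on finite-dimensional modules.
\item {\rm\cite{rec,bz,dw3}} A morphism $v$ is finite if and only if it is nontrivial on each subgroup of order $p$. Every $v$ is inflated from a finite morphism on a unique quotient of $V$. There are finitely many finite morphisms up to isomorphism, and their ranks are at most the Krull dimension of $K$. Each prime of $K$ is the preimage of a generic prime under one of them.
\item {\rm\cite{dw1,henn}} The module $T^vM$ is finite over $K$, and is unchanged when $v$ is inflated along a surjection $W\to V$.
\item {\rm\cite{dw2,henn}} The annihilator of $M$ is an unstable ideal. One has $T^vM\neq0$ if and only if $M_{\mathfrak p_v}\neq0$, and the support of $M$ is the union of the closures of these primes.
\item {\rm\cite{se,q}} A closed cone in $\Spec H^*V$ whose ideal is stable under the reduced powers is a union of $\F$--rational subspaces.
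\end{enumerate}
\end{thm}

Parts (2) and (4), with the graded Nakayama lemma, give the following criterion.

\begin{lem}\label{crit}
The module $M$ is finite over a graded subalgebra $R\subset K$ if and only if $H^*V$ is finite over $R$ for each finite $v$ with $T^vM\ne0$. If $R$ is an unstable subalgebra, then $K$ is finite over $R$ if and only if each nontrivial morphism $K\to H^*\Z/p$ is nontrivial on $R$.
\end{lem}

For $q>1$ a power of $p$, let $K^{(q)}$ be the span of the $q$th powers of homogeneous elements. It is a commutative Noetherian unstable subalgebra, over which $K$ is finite.

\begin{lem}\label{etale}
Let $v\colon K\to H^*V$ be finite, let $L=T^vK$, and let $\tilde v\colon L\to H^*V$ be the canonical lift. Suppose that $\mathfrak q\subset L^{(q)}$ is the preimage of a generic prime. Then $L^{(q)}_{\mathfrak q}$ is flat over $K^{(q)}$, and $L^{(q)}\otimes_{K^{(q)}}K\to L$ is an isomorphism at $\mathfrak q$.
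\end{lem}

\begin{proof}
Put $A=K^{(q)}$ and $B=L^{(q)}$. The algebra $K^{(p)}$ is the image of $(K^{\otimes p})^{\Sigma_p}\to K$. Hence $T^vA=B$, by Theorem \ref{facts}(1).

For an unstable module $M$ finite over $A$, consider $\epsilon_M\colon B\otimes_AM\to T^vM$. The functor $T^{\tilde v}T^v$ is the component of $T_{V\times V}$ at the inflation of $v$ along addition. By Theorem \ref{facts}(1) and (3), $T^{\tilde v}\epsilon_M$ is therefore an isomorphism. The supports of the kernel and cokernel of $\epsilon_M$ thus miss $\mathfrak p_{\tilde v}$. By parts (4) and (5) they miss $\mathfrak q$. Taking $M=K$ proves the second assertion.

Taking $M=\mathfrak p_v\subset A$ shows that $B\otimes_A\mathfrak p_v\to B$ is injective at $\mathfrak p_{\tilde v}$. By the local criterion, $B$ is flat over $A$ at this prime. The non-flat locus is a closed cone. Its ideal is stable under the reduced powers, because the total operation $\sum t^iP^i$ (with $Sq^i$ for $p=2$) defines compatible automorphisms of $A[[t]]$ and $B[[t]]=B\otimes_AA[[t]]$. By part (5), this locus also misses $\mathfrak q$.
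\end{proof}

\subsection{Profinite spaces}

From here to the end of Section \ref{sec:K}, \emph{space} means $p$--profinite space: a pro-object in spaces with finitely many nonzero homotopy groups, all finite $p$--groups, and finitely many components \cite{mo,lu}. Ordinary spaces, such as classifying spaces, are replaced by their completions. Limits and colimits are homotopical.

Cohomology is continuous. It detects equivalences and takes cofiltered limits to colimits. The K\"unneth theorem holds and the Eilenberg--Moore spectral sequence converges; in particular, base change preserves pushouts.

\begin{nota}
We write $Y/\mathcal G$ for the homotopy orbits of a group $\mathcal G$. For a discrete $p$--group $P$, we write $Y^P=\mathrm{Map}(BP,Y)$, and $Y^P_f$ for the component of $f$. It maps to $Y$ by evaluation. For $w\colon B\Z/p\to Y$, we abbreviate $Y^{\Z/p}_w$ to $Y_w$.

A \emph{pair} $D=(Y,Z)$ is a map $Z\to Y$. A map of pairs is an \emph{equivalence} if it is an isomorphism on relative cohomology, that is, if the square is a pushout.
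\end{nota}

Morel's theorem \cite{mo} states that $H^*(Y^V)=T_VH^*Y$ and $\pi_0Y^V=\Hom_\K(H^*Y,H^*V)$, with no hypothesis on $Y$. If a group $C$ of order $p$ acts on $Y$, then
\begin{equation}\label{fix}
Y^{hC}\times BC\ \text{ is the part of }(Y/C)^C\text{ lying over the identity of }BC.
\end{equation}

\begin{lem}\label{hfp}
For a finite $p$--group $P$, the functor $(-)^{hP}$ preserves finite colimits. If $H^*D$ is finite-dimensional, then $D\to D^P$ is an equivalence.
\end{lem}

\begin{proof}
Taking fixed points in stages reduces the first assertion to groups of order $p$. That case follows from \eqref{fix} and the exactness of $T$. The second assertion follows by the same induction from the first and Theorem \ref{facts}(1).
\end{proof}

\subsection{Centralizers}

A space is \emph{Noetherian} if its cohomology is. A map $Y\to X$ to such a space is \emph{finite} if $H^*Y$ is finite over $H^*X$. A map $BP\to X$ is a \emph{monomorphism} if it is essential on each subgroup of order $p$. Finite maps preserve monomorphisms.

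\begin{lem}\label{cent}
Let $X$ be Noetherian, $P$ a finite $p$--group, and $A,A'$ finite abelian $p$--groups.
\begin{enumerate}
\item The map $X^P\to X$ is finite.
\item A surjection $A\to A'$ identifies $X^{A'}$ with the components of $X^A$ consisting of maps which are null on the kernel. Every map $BA\to X$ thus factors through a monomorphism on a quotient.
\item For $A\subset A'$ and $a\colon BA'\to X$, the space $X^{A'}_a$ is a component of $(X^A_a)^{A'}$.
\item Suppose that $X$ is connected, that $BA$ acts on it with orbit map $a$, and that $Z\to X$ is finite and equivariant. Then the action identifies $Z$ with the part of $Z^A$ over $a$. In particular, $X\simeq X^A_a$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), it suffices to show that $Y^{hC}\to Y$ is finite when $C=\Z/p$ acts on a Noetherian space $Y$. For $y\in H^*Y$ of even degree, the coefficients of $\prod_{c\in C}(t-cy)$ come from $H^*(Y/C)$. Indeed, they are sums of transfers and an Evens norm. Thus $H^*Y$ is finite over a finitely generated subalgebra of $H^*(Y/C)$, and the Serre spectral sequence shows that $Y/C$ is Noetherian. By \eqref{fix} and Theorem \ref{facts}(3), $Y^{hC}\to Y/C$ is finite. It factors through $Y$.

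For (2), we may suppose that the kernel $C$ has order $p$. By Theorem \ref{facts}(3), $X\to X^C$ is an equivalence onto the null components. Now take homotopy fixed points of $A'$. Part (3) is the case of the addition map $A\times A'\to A'$.

For (4), translation by the action carries the part of $Z^A$ over the null map to the part over $a$. A map $BA\to Z$ which is null in $X$ is null, by (2) and finiteness. The first part is therefore $Z$.
\end{proof}

A \emph{subgroup} $(A,a)$ of $X$ is a countable abelian $p$--group with a monomorphism $a\colon BA\to X$. Its rank is bounded by the Krull dimension of $H^*X$. Hence $A=A^\circ\times F$, where $A^\circ\cong(\Z/p^\infty)^r$ is a \emph{discrete torus} and $F$ is finite. We write $A_k$ for the $p^k$--torsion subgroup. Homotopy classes of maps from $BA$ are compatible systems of classes on the $BA_k$.

\begin{lem}\label{zorn}
A nonempty class of subgroups of a Noetherian space which is closed under unions of increasing sequences has a maximal member.
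\end{lem}

\begin{proof}
Consider the members for which $r$ is largest. An infinite strictly increasing sequence of these would have a union with larger $r$, since ranks are bounded.
\end{proof}

\section{Central quotients}

This section studies the quotient of a space by an action of $BA$. The aim is a form of Smith's inequality for an infinite sequence of such quotients.

\subsection{Finite generation}

\begin{lem}\label{bar}
Let $BV$ act on a pair $D=(Y,Z)$ with $Y$ connected, and put $M=H^*D$. Let $u_1,\dots,u_r$ be a basis of $\beta H^1V$ and $q\geq1$ a power of $p$. Suppose that $\xi_i\in H^{2q}Y$ restricts to $u_i^q$ along the orbit map. Then $M$ is free over $\F[\xi_1,\dots,\xi_r]$, and the bar spectral sequence has the form
\[ \Ext_\Lambda(\F,M/\xi M)\Longrightarrow H^*(D/BV), \]
where $\Lambda$ is the finite-dimensional algebra dual to $H^*V/(u_i^q)$.

If $q=1$, this is a spectral sequence of $\F[\theta]$--modules starting from $E_1=M/\xi M\otimes\F[\theta]$, where $\theta=(\theta_1,\dots,\theta_r)\in H^2(Y/BV;V)$ classifies the action.
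\end{lem}

\begin{proof}
As an algebra, $H_*V=\Lambda\otimes\Delta$, where $\Delta$ is spanned by the duals of the monomials in the $u_i^q$. The kernel $I$ of $H^*Y\to H^*V$ is a subcomodule. The coaction sends $\xi_i$ to $u_i^q\otimes1+1\otimes\xi_i$ modulo $H^*V\otimes I$. Each $N=I^jM/I^{j+1}M$ is therefore a Hopf module over $\Delta^*=\F[u_i^q]$.

By the structure theorem for Hopf modules, $N$ is free over $\F[\xi]$ and cofree over $\Delta^*$, and $N^\Delta\to N/\xi N$ is bijective. These properties pass to extensions. The filtration is finite in each degree, so they hold for $M$. Change of rings identifies $\mathrm{Cotor}_{H^*V}(\F,M)$ with $\Ext_\Lambda(\F,M^\Delta)$.

The spectral sequence is a module over that of $K(V,2)$, which collapses by the computation of Cartan and Serre. For $q=1$, the algebra $\Lambda$ is exterior, and its Koszul complex gives the stated $E_1$--term.
\end{proof}

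\begin{cor}\label{quot}
Let $A$ be finite, and let $BA$ act on a connected Noetherian space $Y$ with monomorphic orbit map.
\begin{enumerate}
\item For $A'\subset A$, the orbit map of $B(A/A')$ on $Y/BA'$ is a monomorphism.
\item The space $Y/BA$ is Noetherian.
\item The pull-back of a finite map along $Y\to Y/BA$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that a subgroup $C/A'$ of order $p$ is null in $Y/BA'$. Then $BC\simeq B(C/A')\times BA'$, and the map to $Y$ factors through the second factor. This contradicts the hypothesis, and proves (1).

For (2), we may now take $A=\Z/p$. The image of $H^*Y$ in $H^*A$ is a subcomodule, closed under $\beta$ and nonzero in positive degrees. It therefore contains some $u^q$, with $q$ a power of $p$. Let $\xi$ lift this class. A map $BW\to Y$ which kills the image of $H^{>0}(Y/BA)$ is null in $Y/BA$, so it factors through $BA$. By Theorem \ref{facts}, $Q=H^*Y/\xi$ is then finite over a finitely generated subalgebra $R$ of $H^*(Y/BA)$.

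Filter $Q$ by the powers of the nilpotent augmentation ideal of $\Lambda$. This shows that $\Ext_\Lambda(\F,Q)$ is finite over the Noetherian ring $R\otimes\Ext_\Lambda(\F,\F)$, which acts through permanent cycles. Lemma \ref{bar} gives (2).

Part (3) follows from the Serre spectral sequence, since $H^*(BA)$ is finite over $H^*Y$.
\end{proof}

\subsection{Centralizers in a quotient}

\begin{lem}\label{moduli}
Let $A\to G\to U$ be a central extension of finite $p$--groups, let $\Gamma$ be a $p$--subgroup of $\mathrm{Aut}(A)$, and put $\mathcal H=BA\rtimes\Gamma$. For any $Y$, the part of $(Y^A/\mathcal H)^U$ lying over the classifying map of $BG\to BU$ is $Y^G/\mathcal G$. Here $\mathcal G$ is the group of self-equivalences of $BG$ over $BU$ which induce an element of $\Gamma$ on $A$.
\end{lem}

\begin{proof}
A map to $Y^A/\mathcal H$ is a fibration with fibre $BA$ and structure group $\mathcal H$, together with a map from its total space to $Y$. Hence the fibre of $(Y^A/\mathcal H)^U\to(B\mathcal H)^U$ over the given point is $Y^G$. The loop group of the base at that point is $\mathcal G$.
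\end{proof}

When $\Gamma=1$, we have $\mathcal G=\Hom(U,A)\times BA$. Lemma \ref{cent}(4) then gives the following.

\begin{cor}\label{cover}
Let $Y$ be as in Corollary \ref{quot} and put $\bar Y=Y/BA$. Let $u\colon BU\to\bar Y$ pull back to $\tilde u\colon BG\to Y$. Then
\[ Y^G_{\tilde u}/BA\to\bar Y^U_u\qquad\text{and}\qquad Y^G_{\tilde u}\to Y\times_{\bar Y}\bar Y^U_u \]
are regular coverings with group a subgroup of $\Hom(U,A)$. If $u$ is a monomorphism, so is $\tilde u$.
\end{cor}

\subsection{Singular sets}

Let $\I$ be the category of injections between the groups $\F^s$, for $1\le s\le d$. The next argument is that of Oliver \cite{ol}.

\begin{lem}\label{steinberg}
For functors from $\I$ to $\F$--vector spaces, $\lim^i$ vanishes when $i\geq d$. For a finite $p$--group $P$, the functor $(-)^{hP}$ preserves colimits over $\I^{\mathrm{op}}$.
\end{lem}

\begin{proof}
Filtering by rank, we may suppose that the functor has a single nonzero value $M$, at $U=\F^s$. The poset of proper nonzero subspaces of $U$ has the Steinberg module $St$ as its only reduced homology. Therefore $\lim^i=\Ext^{i-s+1}_{GL(U)}(St,M)$. This vanishes for $i\ne s-1$, since $St$ is projective.

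Let $Z$ be a colimit over $\I^{\mathrm{op}}$, and $Z^{(m)}$ the $m$--skeleton of its simplicial replacement. The vanishing gives $H^*Z=\mathrm{im}\,(H^*Z^{(d+1)}\to H^*Z^{(d)})$. The skeleta are finite colimits, and $T$ preserves images. Hence $(-)^{\Z/p}$ preserves the colimit. The general case follows as in Lemma \ref{hfp}.
\end{proof}

\begin{prop}\label{sing}
Let $\bar Y$ be connected and Noetherian, of Krull dimension $d$. Let $\theta=(\theta_1,\dots,\theta_r)$ be classes in $H^2\bar Y$ with $\beta\theta_i=0$. Let $\bar Z_U\subset\bar Y^U$ consist of the monomorphisms on which $\theta$ vanishes, and put $\bar Z=\colim_{\I^{\mathrm{op}}}\bar Z_U$. Then $\bar Z\to\bar Y$ is finite, and $H^*(\bar Y,\bar Z)$ is finite over $\F[\theta]$.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{cent}(1) and \ref{steinberg}. For any map $BU\to\bar Y$, the classes $\theta_i$ restrict into $\ker\beta=\beta H^1U$. They thus define a linear map $U\to\F^r$. By Lemma \ref{crit}, it suffices to prove that $T^wH^*(\bar Y,\bar Z)=0$ for each essential $w\colon B\Z/p\to\bar Y$ on which $\theta$ vanishes.

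Put $C=\bar Y_w$. By Lemma \ref{steinberg}, the part of $\bar Z^{\Z/p}$ over $w$ is the colimit of the spaces $C^U_u$. The indexing category $\mathcal C$ consists of the monomorphisms $u\colon BU\to C$ with $U\neq0$ on which $\theta$ vanishes.

The action of $B\Z/p$ on $C$ extends $u$ to $U\times\Z/p$. Let $LU$ be the quotient on which the extension is a monomorphism. By linearity of $\theta$, it lies in $\mathcal C$, and $C^{LU}_u\simeq C^U_u$. The central element $w$ occurs at most once in any object, since the difference of two occurrences is null. Hence $L$ is left adjoint to the inclusion of the objects containing $w$, and that subcategory has initial object $w$. The colimit is therefore $C_w\simeq C$, as in \cite{jm,dw3}.
\end{proof}

\subsection{A Smith inequality}

\begin{prop}\label{smith}
For each $k\geq0$, let $\bar D_k=(\bar N_k,\bar Z_k)$ be a pair with $\bar N_k$ connected, and let $\theta_k\in H^2(\bar N_k)^r$. Let $v_k\colon BV_k\to\bar N_k$ be a map such that $v_k^*\theta_k$ is a basis of $\beta H^1V_k$. Write $D_k'$ for the part of $\bar D_k^{V_k}$ over $v_k$. Suppose that
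\begin{enumerate}
\item $\bar D_{k+1}=D'_k/BV_k$, and $\theta_{k+1}$ classifies this action;
\item $\bar N_0$ is Noetherian and $H^*\bar D_0$ is finite over $\F[\theta_0]$.
\end{enumerate}
Then $H^*\bar D_k$ is finite over $\F[\theta_k]$ for all $k$, and $D_k'\to\bar D_k$ is an equivalence for all large $k$.
\end{prop}

\begin{proof}
Each $\bar N_k$ is Noetherian, by Corollary \ref{quot}. Put $M_k=H^*\bar D_k$ and $M_k'=H^*D_k'=T^{v_k}M_k$. Assume inductively that $M_k$ is finite over $\F[\theta_k]$. Then so are $K=H^*\bar N_k/\mathrm{Ann}\,M_k$ and $M_k'$. By Lemma \ref{bar}, $M'_k$ is free over $\F[\theta_k]$. Moreover, for $Q_k=M'_k/\theta_kM'_k$, there is a spectral sequence
\begin{equation}\label{ss}
Q_k\otimes\F[\theta_{k+1}]\Longrightarrow M_{k+1}.
\end{equation}
This continues the induction.

We claim that the cokernel $N$ of $M_k\to M'_k$ is a torsion $\F[\theta_k]$--module. Write $v=v_k$ and $V=V_k$. We may assume that $v$ factors through $K$, as otherwise $M'_k=0$. Since $K$ has Krull dimension at most $r$, a morphism $K\to H^*(W\times V)$ extending $v$ is inflated from $v$ along a retraction $W\times V\to V$. Thus the support of $M'_k$ lies in the closure of $\mathfrak p_v$.

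If $W=V$ and the morphism restricts to $v$ on both factors, then the retraction is addition, because $v^*\theta_k$ is a basis. By Theorem \ref{facts}(3), $T^vM_k\to T^vM'_k$ is consequently an isomorphism, and $T^vN=0$. So $N$ has dimension less than $r$, which proves the claim.

The claim and \eqref{ss} give
\[ \dim Q_{k+1}=\rank M'_{k+1}\le\rank M_{k+1}\le\dim Q_k. \]
For large $k$ these are equalities. A nonzero differential on a free module would lower the rank, so \eqref{ss} then collapses. Hence $M_{k+1}$ is free, on generators with the same degrees as a basis of $Q_k$.

Let $e_k\geq0$ be the sum of these degrees. The map $M_{k+1}\to M'_{k+1}$ is between free modules of equal rank and has torsion cokernel. Its determinant is therefore nonzero, of degree $e_k-e_{k+1}$. So $e_k$ is eventually constant, and the map is eventually an isomorphism.
\end{proof}

\section{Centralizers of tori}

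Throughout this section, $X$ is a connected Noetherian space. We show that the centralizer of a discrete torus in $X$ is reached at a finite stage, provided that tori are detected rationally.

\subsection{The torus hypothesis}

Write $H^*_\Q(Y)=H^*(Y;\Z_p)\otimes\Q$.

\begin{hyp}\label{torus}
For each subgroup $(S,a)$ of $X$ with $S$ a discrete torus, $H^*_\Q(BS)$ is finite over $H^*_\Q(X)$.
\end{hyp}

This hypothesis passes to connected spaces finite over $X$.

\begin{lem}\label{finlift}
Assume Hypothesis \ref{torus}. Let $(A,a)$ be a subgroup of $X$, let $S$ be a discrete torus, and let $f\colon BS\to X$. Only finitely many homomorphisms $g\colon S\to A$ satisfy $a\circ Bg\simeq f$.
\end{lem}

\begin{proof}
Such a $g$ lands in $A^\circ$, and is determined by its effect on a basis of $H^2_\Q(BA^\circ)$. Each basis element is integral over $H^*_\Q(X)$. Its image under $g^*$ is therefore a root of a fixed monic polynomial over the domain $H^*_\Q(BS)$.
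\end{proof}

\begin{thm}\label{approx}
Assume Hypothesis \ref{torus}. For a discrete torus $S$ and any $f\colon BS\to X$, the restriction $X^S_f\to X^{S_k}_f$ is an equivalence for all large $k$.
\end{thm}

The proof occupies the rest of the section. Hypothesis \ref{torus} is in force, and $S$ and $f$ are fixed.

\subsection{Stable pairs}

We first strengthen the conclusion to one which passes to cofibres. For a space $Y$ over $X$, let $Y[k]$ be the part of $Y^{S_k}$ lying over $X^{S_k}_f$, and put $Y[\infty]=\lim_kY[k]$. For $j\le k$, the diagonal $S_k\to S\times S_k/S_j$ induces a map $Y[\infty]^{S_k/S_j}\to Y^{S_k}$. Its restriction over $Y[k]$ is denoted
\[ \mu_{j,k}\colon Y[j,k]\to Y[k]. \]

\begin{defn}
A space or pair over $X$ is \emph{stable} if, for every sufficiently large $j$, the map $\mu_{j,k}$ is an equivalence for all sufficiently large $k$.
\end{defn}

If $X$ itself is stable, then Theorem \ref{approx} follows. Indeed, $X[k]=X^{S_k}_f$ is connected, and $X[j,k]$ contains the null component of $X[\infty]^{S_k/S_j}$. That component is $X[\infty]=X^S_f$, by Lemma \ref{cent}(2) and passage to the limit.

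\begin{lem}\label{stable}
Stability has the following properties.
\begin{enumerate}
\item It is invariant under equivalences of pairs, and passes to finite disjoint unions and their summands. If two of $Y$, $Z$ and $(Y,Z)$ are stable, so is the third.
\item If $Y$ is stable, so is $Y^P$ for every finite $p$--group $P$.
\item A colimit over $\I^{\mathrm{op}}$ of stable spaces is stable.
\item If $Y\to Y'$ is a regular covering over $X$ with group a finite $p$--group, then $Y$ is stable if and only if $Y'$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{hfp} and the five lemma. For (2), the map $\mu_{j,k}$ for $Y^P$ is obtained by applying $(-)^P$ to that for $Y$. For (3), apply Lemma \ref{steinberg} at each finite level. The vanishing line is uniform, so the spectral sequences pass to the limit defining $Y[\infty]$.

For (4), we may take the group to be $\Z/p$. Every homomorphism $S\to\Z/p$ is trivial. Hence $\mu_{j,k}$ for $Y$ is the pull-back of that for $Y'$ along $Y[k]\to Y'[k]$. The latter map is a covering of the part $Y'[k]_0$ on which the induced homomorphism $S_k\to\Z/p$ vanishes. So $\mu_{j,k}$ is an equivalence for $Y$ exactly when it is one for $Y'$ over $Y'[k]_0$.

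Finally, $\mu_{j,k+1}$ is obtained from $\mu_{j,k}$ by taking homotopy fixed points of $S_{k+1}/S_k$ and restricting to components. All these fixed points lie over $Y'[k]_0$, since $S_k=pS_{k+1}$.
\end{proof}

\begin{lem}\label{gerbe}
Let $(A,a)$ be a subgroup of $X$. Let $BA$ act on a pair $D=(Y,Z)$ over $X$, with $Y$ connected, so that the orbit map $BA\to Y\to X$ is $a$. If $H^*(D/BA)$ is finite-dimensional, then $D$ is stable.
\end{lem}

\begin{proof}
Let $P$ be a finite abelian $p$--group. The pair $D^P$ is the fibre of $(D/BA)^P\to(B^2A)^P$, and $(D/BA)^P\simeq D/BA$ by Lemma \ref{hfp}. Since $(BA)^P\simeq\Hom(P,A)\times BA$, the action gives an equivalence
\[ \Hom(P,A)\times D\to D^P. \]
The copy indexed by $g$ lies over $a\circ Bg$.

Let $\Omega_k$ be the finite set of $g\colon S_k\to A$ with $a\circ Bg\simeq f|S_k$. The limit $\Omega$ of these sets is finite by Lemma \ref{finlift}. The map $\mu_{j,k}$ is the product of $D$ with the map of sets
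\[ \{(g,h)\in\Omega\times\Hom(S_k/S_j,A)\ :\ g|S_k+h\in\Omega_k\}\to\Omega_k. \]
This is injective once $j$ is so large that $\Omega$ embeds in $\Omega_j$. It is surjective once $k$ is so large that $\Omega_k$ and $\Omega$ have the same image in $\Omega_j$.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}

Suppose that $X$ is not stable. By Lemma \ref{zorn}, there is a subgroup $(A,a)$ which is maximal with the property that $X^{A'}_a$ is not stable for any finite $A'\subset A$. Write $A=A^\circ\times F$, with $A^\circ$ of rank $r$. By Lemmas \ref{cent}(3) and \ref{stable}(2), stability of a centralizer passes to the centralizers of larger finite subgroups.

\smallskip\noindent\emph{Step 1: the choice of a level.}
Choose $l\geq2$ with $p^{l-2}F=0$, and so large that the following hold.
\begin{enumerate}
\item[(i)] The identity is the only automorphism of $A$ which preserves $a$ and fixes $A_l$ pointwise.
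\item[(ii)] Let $F'\supset F$ be abelian with $|F'/F|=p$, and put $G=A^\circ_l\times F'$. Then $X^G_b$ is stable for every monomorphism $b\colon BG\to X$ extending $a|A_l$.
\end{enumerate}
Condition (i) is possible by Lemma \ref{finlift}. As for (ii), the counterexamples at level $l$ form a finite set up to isomorphism, and they restrict to counterexamples at lower levels. If all these sets were nonempty, their limit would give a subgroup $A^\circ\times F'$ contradicting maximality.

\smallskip\noindent\emph{Step 2: a stable singular set.}
Put $Y=X^{A_l}_a$ and $\bar Y=Y/BA_l$. Let $\theta\in H^2(\bar Y;A_l/A_{l-1})=H^2(\bar Y)^r$ be the image of the class of the action. It lifts to coefficients $A_l/A_{l-2}\cong(\Z/p^2)^r$, so $\beta\theta=0$.

Form $\bar Z_U$ and $\bar Z$ as in Proposition \ref{sing}. Put $Z_U=Y\times_{\bar Y}\bar Z_U$ and $Z=\colim Z_U$. Then $Z/BA_l=\bar Z$, and $Z\to Y$ is finite by Corollary \ref{quot}(3).

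We claim that $Z$ is stable. Take a component $u$ of $\bar Z_U$, and let $w$ be its restriction to a subgroup of order $p$. Pull $w$ back to $\tilde w\colon BG\to Y$. Since $w^*\theta=0$, a generator of $G/A_l$ has a lift whose $p$th multiple lies in $F$. Thus $G=A_l^\circ\times F'$. By Lemma \ref{cent}, $Y^G_{\tilde w}$ is one of the spaces in (ii). By Corollary \ref{cover} and Lemma \ref{stable}(4), the space $Y'=Y\times_{\bar Y}\bar Y_w$ is stable.

Now $\bar Y^U_u$ is a component of $(\bar Y_w)^U$. Apply Corollary \ref{cover} to $Y'$. It shows that $Y\times_{\bar Y}\bar Y^U_u$ is covered by a component of $(Y')^{G'}$, for a finite $p$--group $G'$. So $Z_U$ is stable by Lemma \ref{stable}, and hence so is $Z$.

\smallskip\noindent\emph{Step 3: the tower of normalizers.}
Put $D=(Y,Z)$. The map $a$ lifts canonically to $Y$. For $k\geq l$, let $D^{A_k}_a$ be the part of $D^{A_k}$ over $Y^{A_k}_a=X^{A_k}_a$.

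Let $\Gamma_k$ be the group of automorphisms of $A_k$ which fix $A_l$ pointwise. For $\sigma\in\Gamma_k$, the map $\sigma-1$ lands in $A_{k-l}$. Thus $\Gamma_k$ is a $p$--group and acts trivially on $A_k/A_{k-1}$. Let $\Gamma'_k\subset\Gamma_k$ be the stabilizer of $a$, and put
\[ D_k=(N_k,Z_k)=D^{A_k}_a/\Gamma'_k,\qquad \bar D_k=D^{A_k}_a/(BA_k\rtimes\Gamma'_k). \]
The pairs $D_k$ form a tower over $X$. By Lemma \ref{cent}(4), $\bar D_l=(\bar Y,\bar Z)$.

Put $V_k=A_{k+1}/A_k$. Apply Lemma \ref{moduli} to $A_k\to A_{k+1}\to V_k$ and $\Gamma_k$; the group $\mathcal G$ is then $BA_k\rtimes\Gamma_{k+1}$. It follows that the part of $\bar D_k^{V_k}$ over the map $v_k$ induced by $a$ is
\[ D'_k=D^{A_{k+1}}_a/(BA_k\rtimes\Gamma'_{k+1}), \]
and that $D'_k/BV_k=\bar D_{k+1}$.

Set $\theta_l=\theta$, and let $\theta_{k+1}$ classify this action of $BV_k$. Then $v_k^*\theta_k$ is the class of the extension $A_{k+1}/A_{k-1}\cong(\Z/p^2)^r$, which is a basis of $\beta H^1V_k$. By Propositions \ref{sing} and \ref{smith}, $H^*\bar D_k$ is finite over $\F[\theta_k]$, and $D'_k\to\bar D_k$ is an equivalence for large $k$. By base change, so is $D_{k+1}\to D_k$.

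\smallskip\noindent\emph{Step 4: the limit.}
By (i), $\lim\Gamma'_k=1$. Hence $\lim D_k=D^A_a$, a pair on which $BA$ acts. For large $k$, Step 3 and base change show that $D^A_a\to D_k$ and $D^A_a/BA_k\to\bar D_k$ are equivalences.

The fibre of $D^A_a/BA_k\to D^A_a/BA$ is $B(A/A_k)$, whose cohomology is the polynomial algebra on $\theta_k$. By the Leray--Hirsch theorem,
\[ H^*(D^A_a/BA)\cong H^*\bar D_k/\theta_kH^*\bar D_k, \]
which is finite-dimensional. Lemma \ref{gerbe} shows that $D^A_a$ is stable, and hence so is $D_k$.

The space $Z_k$ is stable by Step 2 and Lemma \ref{stable}. Therefore $N_k$ is stable, and so is its covering $X^{A_k}_a$. This contradicts the choice of $A$. \qed

\section{Detection by $K$--theory}\label{sec:K}

This section proves that Hypothesis \ref{torus} implies condition (4) of Theorem B. All spectra in it are $p$--completed.

If $Y=\{Y_i\}$ is Noetherian, then $\lim_i(\Sigma^\infty_+Y_i)^\wedge_p$ is a connective spectrum with cohomology $H^*Y$, equipped with a diagonal. We use it to define the generalized cohomology of $Y$. This agrees with the usual definition when $Y$ is the completion of an ordinary space. In particular, elements of $\widetilde K^0(Y)$ are maps to the completion of $BU$, and have Chern classes.

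\subsection{Tame spaces}

\begin{defn}
Let $Y$ be connected and Noetherian. A map $B\Z/p\to Y$ is \emph{visible} if it is nonzero on $\widetilde K^0(Y)$. The space $Y$ is \emph{tame} if every essential map $B\Z/p\to Y$ is visible. Let $\Ch(Y)\subset H^*Y$ be the unstable subalgebra generated by Chern classes of elements of $\widetilde K^0(Y)$.
\end{defn}

A connected space finite over a tame one is tame.

Let $L$ be the standard line bundle on $B\Z/p$. The element $\sum_{0<i<p}a_i(L^i-1)$, with $a_i\in\Z_p$, has total Chern class $\prod(1+iu)^{a_i}\in\F[[u]]$. This differs from $1$ unless all $a_i$ vanish: divide the $a_i$ by a common power of $p$ and take the logarithmic derivative. Hence a visible map is nontrivial on $\Ch(Y)$.

We use the Adams spectral sequence for $\BPn^*(Y)$. It is multiplicative, and its $E_2$--term is the homology of
\[ E_1=H^*Y\otimes\F[v_0,\dots,v_n],\qquad d_1=\textstyle\sum v_iQ_i. \]
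The $v_i$ are permanent cycles. By the Leibniz rule, $(H^*Y)^{(p^r)}$ survives to $E_{r+1}$. Each stage of the Adams tower has finite groups in each degree, so permanent cycles in $H^*Y$ lift to $\BPn^*(Y)$.

\begin{prop}\label{tame}
For $Y$ connected and Noetherian, the following are equivalent.
\begin{enumerate}
\item $Y$ is tame.
\item $H^*Y$ is finite over $\Ch(Y)$.
\item For every $n$, the spectral sequence degenerates at a finite page.
\item It does so for $n=1$.
\end{enumerate}
In this case, for each $n$ there is a $q$ such that $(H^*Y)^{(q)}$ lifts to $\BPn^*(Y)$.
\end{prop}

\begin{proof}
Lemma \ref{crit} gives (1)$\Rightarrow$(2). Chern classes lift to $\BPn$. So (2) makes $E_2$ a finite module over a Noetherian ring of permanent cycles, and the increasing chain of boundaries stabilizes. This gives (3). Degeneration at a finite page implies the last assertion.

Assume (4), and let $w$ be essential. Some class in $(H^*Y)^{(q)}$ is nonzero on $w$. It lifts to $BP\langle1\rangle$, which is a summand of $ku$. The ring $ku^*(B\Z/p)=ku^*[[x]]/[p](x)$ embeds in periodic $K$--theory, so $w$ is visible.
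\end{proof}

\subsection{Passage from centralizers}

\begin{prop}\label{local}
If a connected Noetherian space $Y$ is not tame, then there is an essential $w\colon B\Z/p\to Y$ such that $w$ is not visible and $Y_w$ is not tame.
\end{prop}

\begin{proof}
Suppose that there is no such $w$, and put $K=H^*Y$. Consider the finitely many monomorphisms $v\colon BV\to Y$. Call $v$ \emph{good} if $Y^V_v$ is tame.

If $v$ is not good, then no subgroup of order $p$ has a tame centralizer. All these subgroups are therefore visible, so $H^*V$ is finite over $\Ch(Y)$. Let $J\subset K$ be the intersection of $K^{>0}$ and the primes $\mathfrak p_v$ for which $v$ is not good. Then $K/J$ is finite over a finitely generated subalgebra $R\subset\Ch(Y)$.

Take $n=1$. Choose $r_0$ such that $d_r$ vanishes for $r\geq r_0$ on every $Y^V_v$ with $v$ good. Fix $r\geq r_0$ and $q=p^r$. The differentials $d_1,\dots,d_r$ for $Y$ are $K^{(q)}$--linear.

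A prime $\mathfrak p$ not containing $J$ comes from a generic prime along some good $v$. Put $L=H^*(Y^V_v)$, and let $\mathfrak q$ be the corresponding prime of $L^{(q)}$. By Lemma \ref{etale} and induction on $s$,
\[ L^{(q)}_{\mathfrak q}\otimes_{K^{(q)}}E_s(Y)\cong E_s(Y^V_v)_{\mathfrak q}\qquad(s\le r), \]
compatibly with the differentials. By faithful flatness, the image of $d_r$ for $Y$ vanishes at $\mathfrak p$.

Now put $q=p^{r_0}$. Let $N\subset E_{r_0}(Y)$ consist of the elements killed by a power of $J\cap K^{(q)}$. It is finite over $K^{(q)}[v_0,v_1]$ and is killed by a fixed such power. Hence it is finite over $R^{(q)}[v_0,v_1]$, a Noetherian ring of permanent cycles.

The later boundaries form an increasing chain of submodules of $E_{r_0}(Y)$ over this ring. Its successive quotients are the images of the $d_r$, so the chain lies in $N$. It therefore stabilizes, and $Y$ is tame by Proposition \ref{tame}.
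\end{proof}

\subsection{Coverings and quotients}

\begin{lem}\label{updown}
Let $Y$ be connected and Noetherian. Then $Y$ is tame in each of the following cases.
\begin{enumerate}
\item It has a tame regular covering with group a finite $p$--group.
\item For a finite group $A$, it carries an action of $BA$ with monomorphic orbit map, and $Y/BA$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we may suppose that the group is $\Z/p$. Let $w\colon B\Z/p\to Y$ be essential.

In case (1), if $w$ does not lift, it is detected by the line bundle associated to the covering. Otherwise it has lifts $w_1,\dots,w_p$. Choose a reduced class $\xi$ with $w_1^*\xi\neq0$. The character at a generator embeds $\widetilde K^0(B\Z/p)$ in $\Z_p[\zeta_p]$, a domain of characteristic zero. So the power sums $w^*\mathrm{tr}(\xi^m)=\sum_i(w_i^*\xi)^m$, for $m\geq1$, cannot all vanish.

In case (2), put $\bar Y=Y/BA$. If $w$ is essential in $\bar Y$, it is visible. It remains to detect the fibre $BA$. Consider $ku$--theory twisted by
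\[ \bar Y\to K(\Z/p,2)\to K(\Z,3). \]
Its Atiyah--Hirzebruch spectral sequence is a module over the untwisted one, and has the same $E_2$--term. By Proposition \ref{tame} and Nakayama's lemma, $H^*(\bar Y;\Z_p)$ is finite over a ring generated by finitely many Chern classes. These lift to $ku$. Hence the twisted spectral sequence degenerates at a finite page.

The reduced integral cohomology groups of $K(\Z/p,2)$ are finite. By naturality, some $p^N\in H^0$ survives to that page. It is a permanent cycle, so by compactness there is a twisted class of rank $p^N$. The twist is trivialized on $Y$. We obtain an element of $K^0(Y)$ whose restriction to $BA$ is $p^N$ times a nontrivial line bundle.
\end{proof}

\subsection{The detection theorem}

\begin{thm}\label{detect}
A connected Noetherian space $X$ which satisfies Hypothesis \ref{torus} is tame.
\end{thm}

\begin{proof}
Suppose not. Consider the subgroups $(A,a)$ in which every finite subgroup is contained in a finite subgroup $A'$ such that $X^{A'}_a/BA'$ is not tame. The trivial subgroup is one of these. Choose a maximal one, and write $A=A^\circ\times F$.

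Theorem \ref{approx}, applied to $X^F_a$, shows that $Y=X^A_a$ is equivalent to $X^{A'}_a$ for every sufficiently large finite $A'\subset A$. In particular, $Y$ is finite over $X$. By Lemma \ref{updown}(2), $Y/BA_k$ is not tame for large $k$.

\smallskip\noindent\emph{Line bundles.}
The orbit map $H_*(BA^\circ;\Q_p)\to H_*(Y;\Q_p)$ is linear over its source, a polynomial ring; here homology is the dual of $H^*_\Q$. If it killed a nonzero class $\sigma$ of degree two, it would kill every power of $\sigma$. Then the image of $H^{>0}_\Q(Y)$, viewed as a set of polynomial functions, would vanish at $\sigma$. This contradicts Hypothesis \ref{torus}. Hence the image of $H^2(Y;\Z_p)$ contains $p^eH^2(BA^\circ;\Z_p)$ for some $e$.

Fix a large $k\geq e$ with $p^{k-e}F=0$, and put $\bar Y=Y/BA_k$. Each element of $H^2(B(A/A_k);\Z_p)=p^kH^2(BA^\circ;\Z_p)$ is the restriction of a class on $Y$ which vanishes on $BA_k$. Since $H^1(BA_k;\Z_p)=0$, that class descends to $\bar Y$. It defines a $p$--adic line bundle. Consequently every subgroup of order $p$ in $A/A_k$ is visible in $\bar Y$.

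\smallskip\noindent\emph{A larger subgroup.}
Proposition \ref{local} gives an essential $w\colon B\Z/p\to\bar Y$ which is not visible and has $\bar Y_w$ not tame. In particular, $w$ does not factor through $B(A/A_k)$. Pull it back to $\tilde w\colon BG\to Y$. The group $G$ is abelian, being a central extension of a cyclic group. By Corollary \ref{cover} and the two parts of Lemma \ref{updown}, neither $Y^G_{\tilde w}/BA_k$ nor $Y^G_{\tilde w}/BG$ is tame.

The action of $BA$ on $Y$ combines with $\tilde w$ to give a map from $BA^+$ to $X$, where $A^+=(A\times G)/A_k$. This is a monomorphism: a null element outside $A$ would make $w$ factor through $B(A/A_k)$.

For $m\geq k$, let $A'$ be the image of $A_m\times G$ in $A^+$. By Lemma \ref{cent}(2), its centralizer in $X$ is $(X^{A_m}_a)^G_{\tilde w}\simeq Y^G_{\tilde w}$. The quotient of this space by $BA'$ is not tame, by Lemma \ref{updown}(2). Thus $A^+$ contradicts the maximality of $A$.
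\end{proof}

\section{The subrings associated to $\En$}

This section proves Theorems A and B. Spaces are again ordinary spaces, $n\geq 1$, and $E=\En$. We use two known properties of $E$.
\begin{enumerate}
\item[(E1)] The Hurewicz map $E^s(BV)\to\Hom_\K(H^*\mathbf E_s,H^*V)$ is injective \cite[Theorem 4.1]{ghs}.
\item[(E2)] An element of $E^*(BV)$ vanishes if it vanishes along every homomorphism $\F^n\to V$ (\cite{hkr}; see \cite[Section 4.2]{p}).
\end{enumerate}

\subsection{The algebraic approximation}

For $\phi_1,\phi_2\colon H^*X\to H^*V$ in $\K$, write $\phi_1\sim_n\phi_2$ if they agree along every homomorphism $\F^n\to V$. By definition, $\an H^*X$ is the nilclosed algebra corresponding under \cite{hls} to the functor
\[ V\mapsto\Hom_\K(H^*X,H^*V)/\!\sim_n. \]
The algebra $H^*V$ is injective in $\K$. Hence an unstable subalgebra $R\subset H^*X$ corresponds to the quotient by the relation of agreeing on $R$. If $\sim_n$ implies agreement on $R$, we obtain a natural $F$--monomorphism $R\to\an H^*X$. It is an $F$--isomorphism exactly when the two relations coincide.

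For any space $Y$, the colimit of the cohomology of the Bousfield--Kan tower is $H^*Y$ \cite{bk,dror}. This gives a natural map $H^*Y\to H^*(Y^\wedge_p)$, which is inverse to restriction when $Y$ is $p$--complete.

Suppose that $X$ is connected and $H^*X$ is of finite type. Then $X^\wedge_p$ is the limit of the $p$--profinite completion of $X$, and the natural map gives a bijection \cite{l,mo}
\[ [BV,X^\wedge_p]\cong\Hom_\K(H^*X,H^*V). \]
Let $x$ be a class in a $p$--complete cohomology theory of $X$. It extends canonically to $X^\wedge_p$, so it has a pull-back $\phi^*x$ to $BV$ for every $\phi\colon H^*X\to H^*V$. This is natural in $V$ and in the theory. By naturality of the tower, for $x\in E^s(X)$ we have
\begin{equation}\label{hur}
(\phi^*x)^*=\phi\circ x^*\colon H^*\mathbf E_s\to H^*V.
\end{equation}

\begin{proof}[Proof of Theorem A]
If $\phi_1\sim_n\phi_2$, then $\phi_1^*x=\phi_2^*x$ for every $x\in E^s(X)$, by (E2). By \eqref{hur}, the $\phi_i$ agree on $H^*_E(X)$.
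\end{proof}

\subsection{Separation}

The next lemma is close to Strickland's results \cite{st}. We prove the form that is needed.

\begin{lem}\label{inj}
The map $(\BPn^\wedge_p)^*(B\F^n)\to E^*(B\F^n)$ is injective.
\end{lem}

\begin{proof}
Put $v_0=p$ and $\Lambda=\Z_p[[v_1,\dots,v_n,x_1,\dots,x_n]]$, a regular local ring of dimension $2n+1$. Consider the ideals
\[ J=([p](x_1),\dots,[p](x_n)),\qquad\mathfrak P=(v_0,\dots,v_{n-1},x_1,\dots,x_n). \]
Let $\mathfrak R$ be a minimal prime over $J$. The domain $\mathcal O=\Lambda/\mathfrak R$ has dimension at least $n+1$.

The $x_i$ generate an elementary abelian group of points of the formal group over $\mathcal O$. After renumbering, it has a basis $x_1,\dots,x_s$. All its $p^s$ elements lie in the ideal $(x_1,\dots,x_s)$ and are roots of $[p](t)$. Modulo this ideal, $[p](t)$ is therefore divisible by $t^{p^s}$. So the ideal contains $v_0,\dots,v_{s-1}$.

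The maximal ideal of $\mathcal O$ is thus generated by the $n+1$ elements $x_1,\dots,x_s,v_s,\dots,v_n$, and $\dim\mathcal O=n+1$. The quotient by the first $n$ of them has positive dimension. It is a quotient of $\Lambda/\mathfrak P=\F[[v_n]]$, whence $\mathfrak R\subset\mathfrak P$.

It follows that $J$ is generated by a regular sequence and that all its associated primes lie in $\mathfrak P$. By the Gysin sequences, each element of the source of our map is represented by a homogeneous series $y\in\Lambda$, modulo $J$. Suppose that $y$ vanishes in $E^*(B\F^n)=E^*[[x_1,\dots,x_n]]/J$. Then $y\in(J+\mathfrak P^k)\Lambda_{\mathfrak P}$ for every $k$. Krull's intersection theorem gives $y\in J\Lambda_{\mathfrak P}$, and hence $y\in J$.
\end{proof}

\begin{prop}\label{sep}
Suppose that the $p$--profinite completion of $X$ is tame. If two morphisms $\phi_1,\phi_2\colon H^*X\to H^*V$ agree on $\Ch^*_E(X)$, then $\phi_1\sim_n\phi_2$.
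\end{prop}

\begin{proof}
We may assume that $V=\F^n$, and must show that distinct $\phi_i$ differ on $\Ch^*_E(X)$. Choose $q$ as in Proposition \ref{tame}. The inclusion $(H^*X)^{(q)}\subset H^*X$ is an $F$--isomorphism, so the $\phi_i$ differ on some element of this subalgebra.

Lift that element to a class $x$ of even degree in $(\BPn^\wedge_p)^*(X)$. Then $\phi_1^*x\neq\phi_2^*x$. By Lemma \ref{inj}, they remain distinct in $E$--cohomology. By (E1) and \eqref{hur}, the $\phi_i$ differ on $\Ch^*_E(X)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Conditions (4) and (5) say that the $p$--profinite completion of $X$ is tame and satisfies Hypothesis \ref{torus}, respectively. The groups $H^i(X;\Z_p)$ are finite over $\Z_p$, because the cochain complex is derived $p$--complete and $H^*X$ is of finite type.

(1)$\Rightarrow$(5). The coefficient sequence shows that $H^*X$ is finite over $H^*(X;\Z_p)$. For a map as in (5), $H^*(BT)$ is then finite over $H^*(X;\Z_p)$. By Nakayama's lemma, so is $H^*(BT;\Z_p)$.

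(5)$\Rightarrow$(4) is Theorem \ref{detect}.

(4)$\Rightarrow$(2). By Theorem A and Proposition \ref{sep}, agreement on either $\Ch^*_E(X)$ or $H^*_E(X)$ is equivalent to $\sim_n$. This also proves the last assertion of the theorem.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Since $n\geq1$, every nontrivial morphism $H^*X\to H^*\Z/p$ is nontrivial on $H^*_E(X)$. By Lemma \ref{crit}, $H^*X$ is finite over $H^*_E(X)$.

The integral homology of $\mathbf E_s$ has no $p$--torsion. Indeed, $E$ is even and Landweber exact, so any map from a finite spectrum to $E$ factors through a finite spectrum with even cells \cite[Proposition 2.12]{hs}. It then factors through a finite wedge of suspensions of $BP$, and the spaces of the $\Omega$--spectrum for $BP$ have no $p$--torsion in homology \cite{wi}.

Consequently every element of $H^*_E(X)$ lifts to $H^*(X;\Z_p)$. There is therefore a finitely generated subalgebra $R\subset H^*(X;\Z_p)$ over which $H^*X$ is finite. The submodule $H^*(X;\Z_p)/p$ is finite over $R$. By Nakayama's lemma, so is $H^*(X;\Z_p)$.
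\end{proof}

\section{Examples}

This section applies Theorem B. A space with finitely many components can be treated one component at a time.

\subsection{Spaces for which the model is correct}

\begin{cor}
For every $n\geq1$, the algebras $\Ch^*_{\En}(X)$ and $H^*_{\En}(X)$ are $F$--isomorphic to $\an H^*(X)$ when $X$ is
\begin{enumerate}
\item the Borel construction $EG\times_GM$, for $G$ a compact Lie group and $M$ a finite $G$--CW--complex;
\item the classifying space of a discrete group of finite virtual cohomological dimension with Noetherian mod $p$ cohomology;
\item the classifying space of a $p$--compact group or a $p$--local finite group;
\item the classifying space of a $p$--local compact group.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (1) of Theorem B holds in the first case by \cite{q}, and in the third by \cite[Theorems 4.2 and 4.5]{acfjs}.

In the second case, the transfer shows that the index of a torsion-free subgroup of finite index kills $H^i(X;\Z_p)$ for large $i$. The torsion is thus bounded, so $H^*X$ is finite over $H^*(X;\Z_p)$ by \cite[Lemma 2.3]{acfjs}. Condition (1) follows as at the end of the preceding proof.

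In the last case, $H^*X$ is Noetherian \cite{bchv}. Every map from the classifying space of a discrete torus is induced by a homomorphism to the maximal torus \cite{blo1}. The ring $H^*(X;\Z_p)\otimes\Q$ is the ring of invariants of the finite Weyl group \cite{blo2}. Condition (5) follows.
\end{proof}

The first case, with $G$ finite, recovers \cite[Theorem B]{p} without character theory.

\subsection{Spaces for which it fails}

\begin{exam}
The space $S^3\langle3\rangle$ has Noetherian mod $p$ cohomology. The inclusion of the fibre $BS^1\to S^3\langle3\rangle$ is finite on mod $p$ cohomology, but $S^3\langle3\rangle$ is rationally trivial. Condition (5) fails, so the morphism of Theorem A is not an $F$--isomorphism for any $n\geq1$.
\end{exam}

\begin{exam}
Let $K$ be a Kac--Moody group with infinite Weyl group $W$ and maximal torus $T$. By Broto and Kitchloo \cite{bki}, $H^*(BK)$ is Noetherian, and its morphisms to $H^*V$ are the conjugacy classes of homomorphisms $V\to K$. Thus $BT\to BK$ is finite on mod $p$ cohomology.

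The group $W$ acts faithfully on $T$ and preserves this map up to homotopy. By Lemma \ref{finlift}, condition (5) fails. Hence $H^*_{\En}(BK)\to\an H^*(BK)$ is not an $F$--isomorphism for any $n\geq1$ or any prime $p$.
\end{exam}

\end{document}
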